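\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{{\rm Fr}}

\begin{document}

\title{The $c$-differential uniformity of a class of power functions for all multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Let $q=2^n$. The power permutation $F(x)=x^{q^3+q^2+q-1}$ of $\F_{q^4}$ is known to be APcN when $c^{q^2+1}=1$ and $c\ne1$. We treat all nonzero $c$ with $c^{q^2+1}\neq 1$. The $c$-differential uniformity equals $q^2-q+1$ if $c^{q+1}=1$. Otherwise it is at most $8$, and it is at most $6$ if $c\in\F_q$ and $n$ is even. For $n\ge47$ these bounds are attained at every such $c$. We also obtain the $c$-differential spectrum, exactly in the first case and asymptotically in the others, and we show that the known sufficient condition for $F$ to be APcN is necessary when $n\geq 8$.
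}
\end{quote}

\section{Introduction}

The nonlinearity of a block cipher usually comes from its S-boxes, which can be viewed as functions between finite fields. The differential attack of Biham and Shamir \cite{BS} exploits input differences that lead to one output difference too often. Nyberg \cite{N} measured this weakness as follows.

\begin{definition}
The differential uniformity of a function $F$ on a finite field $K$ is the largest number of solutions $x\in K$ of $F(x+a)-F(x)=b$, taken over $a\in K^*$ and $b\in K$.
\end{definition}

Ellingsen, Felke, Riera, St\u{a}nic\u{a} and Tkachenko \cite{EFRST} added a multiplier to this notion.

\begin{definition}
For $a,b,c\in K$, let ${}_c\Delta_F(a,b)$ be the number of $x\in K$ with $F(x+a)-cF(x)=b$. The $c$-differential uniformity ${}_c\Delta_F$ is the maximum of ${}_c\Delta_F(a,b)$ over $a,b\in K$, where $a\neq0$ if $c=1$. If ${}_c\Delta_F=2$, then $F$ is called almost perfect $c$-nonlinear (APcN).
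\end{definition}

For the inverse function, ${}_c\Delta_F$ is known at every $c$ \cite{EFRST}. Most results on other power functions concern special multipliers. This is the case for
$$F(x)=x^d,\qquad d=q^3+q^2+q-1,\qquad q=2^n,$$
on $\F_{q^4}$. Its differential spectrum, which is the case $c=1$, was found by Li, Wu, Zeng and Tang \cite{LWZT}, and other proofs are in \cite{KM,QSL}. Tu, Zeng, Jiang and Tang \cite{TZJT} proved that $F$ is APcN for the $q^2$ multipliers $c\ne1$ with $c^{q^2+1}=1$. Both results were published in \cite{TLWZTJ}. We know of no earlier result for the remaining nonzero multipliers when $n>1$. Wang, Mesnager, Li and Zeng \cite{WMLZ} studied related Niho exponents, again for $c$ on the unit circle. Yang, Wang and Feng \cite{YWF} proved the bound ${}_c\Delta\le e$ for exponents $l(Q-1)/e+1$ over $\F_Q$, under cyclotomic conditions and with $e^2\mid Q-1$. Our exponent is equivalent to one of this shape with $e=q+1$, but the divisibility fails.

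In this paper, we consider all $c\in\F_{q^4}$. We show that ${}_c\Delta_F\le 8$ unless $c^{q+1}=1$, and we compute ${}_c\Delta_F$ exactly at every $c$ when $n\ge47$ (Theorem \ref{thm1}). For $c\in\F_q\setminus\{0,1\}$ the answer is $8$ or $6$ according as $n$ is odd or even. Theorem \ref{thm2} gives the spectra, and Theorem \ref{thm3} is the converse of the main theorem of \cite{TZJT} for $n\ge8$. We start from the substitution of \cite{LWZT,TZJT}, which replaces $x$ by two roots of unity. Eliminating one of them leaves a polynomial of degree eight, and we show that its Galois group always contains $A_8$. The use of Galois groups to produce many solutions follows \cite{V,AHV}; see \cite{BKM} for $c$-differentials. Those papers treat polynomials whose degree is small compared with the field, whereas $d$ grows with $q$.

\section{Preliminaries}

Put $K=\F_{q^4}$, let $\Bbbk$ be its algebraic closure, and let $\mu_s=\{x\in K:x^s=1\}$. The trace from $\F_{2^k}$ to $\F_2$ is $\Tr_1^k$. For $z\in K$ we write $z_i=z^{q^i}$, with indices modulo $4$, and $T(z)=z_0+z_2$. For $z\in\F_{q^2}$ we write $\bar z=z^q$. Define
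$$\varphi(x)=\left(\frac{x_1x_3}{x_0x_2}\right)^{1/2},\qquad f(x)=x\varphi(x)\quad(x\in K^*),\qquad f(0)=0.$$
The map $\varphi$ is a homomorphism onto $\mu_{q+1}$. Each $x\in K^*$ has a unique polar decomposition $x=\lambda z$ with $\lambda\in\mu_{q^2+1}$ and $z\in\F_{q^2}^*$, and $f(\lambda z)=\lambda\bar z$. So $f$ is a multiplicative involution. Moreover $F(x)=f(x^{2q^2})$, and $x\mapsto x^{2q^2}$ is a field automorphism. Hence $\Delta(c,b):={}_c\Delta_F(1,b)$ is the number of solutions of
\begin{equation}\label{main}
f(x+1)+cf(x)=b.
\end{equation}
As $F$ is a power permutation, ${}_c\Delta_F=\max_b\Delta(c,b)$. The $c$-differential spectrum consists of the numbers $\omega_{c,i}=\#\{b\in K:\Delta(c,b)=i\}$.

The elements $x=0$ and $x=1$ solve \eqref{main} only for $b=1$ and $b=c$, respectively. The substitutions $x\mapsto1/x$ and $x\mapsto x+1$ give
\begin{equation}\label{sym}
\begin{gathered}
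\Delta(c,b)=\Delta(b,c),\qquad \Delta(c,1)=1+\Delta(1,c)\qquad(b,c\ne1),\\
\Delta(c,b)=\Delta(1/c,b/c)\qquad(c\neq0).
\end{gathered}
\end{equation}

\begin{lem}[\cite{LWZT,TZJT,TLWZTJ}]\label{known}
If $c\in\mu_{q^2+1}\setminus\{1\}$, then ${}_c\Delta_F=2$. Further, $\Delta(1,1)=q^2$, $\Delta(1,b)=q^2-q$ for $b\in\mu_{q+1}\setminus\{1\}$, and $\Delta(1,b)\in\{0,2\}$ for $b\notin\mu_{q+1}$.
\end{lem}

The fibres of $\varphi$ are the cyclotomic classes of order $q+1$, for which cyclotomy is uniform. Let $\chi(x)=(-1)^{\Tr_1^{4n}(x)}$.

\begin{lem}[\cite{BMW}]\label{cyc}
For distinct $\alpha,\beta\in\mu_{q+1}\setminus\{1\}$, exactly $(q-1)^2$ elements $x$ satisfy $\varphi(x+1)=\alpha$ and $\varphi(x)=\beta$. The sum $\sum_{\varphi(x)=\beta}\chi(x)$ equals $q-1-q^2$ for $\beta=1$, and $q-1$ for the other $\beta\in\mu_{q+1}$.
\end{lem}

\begin{lem}[{\cite[Ch.~VII, \S2]{L}}]\label{spec}
Let $P$ be a separable polynomial over an integrally closed domain, with Galois group $\Gamma$. Map the domain into a field so that the leading coefficient stays nonzero. Then the automorphism group of the splitting field of the image of $P$ is a subquotient of $\Gamma$. If the image is separable, this group embeds in $\Gamma$ as a permutation group of the roots.
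\end{lem}

\begin{lem}[{\cite[Theorem 7.1]{CM}}]\label{CM}
If $\mathcal V$ is an absolutely irreducible affine variety over $\F_Q$ of dimension $r>0$ and degree $\delta$, and $Q>2(r+1)\delta^2$, then
$$|\#\mathcal V(\F_Q)-Q^r|\le(\delta-1)(\delta-2)Q^{r-1/2}+5\delta^{13/3}Q^{r-1}.$$
\end{lem}

\begin{lem}\label{jordan}
A transitive subgroup of $S_8$ whose order is divisible by $5$ contains $A_8$.
\end{lem}
\begin{proof}
It is primitive, since $S_2\wr S_4$ and $S_4\wr S_2$ have orders prime to $5$. It contains a $5$-cycle, and by Jordan's theorem a primitive group of degree $k$ with a cycle of prime length at most $k-3$ contains $A_k$.
\end{proof}

\section{The $c$-differential uniformity of the power functions}

Throughout this section
$$\Omega=K^*\setminus(\mu_{q+1}\cup\mu_{q^2+1}).$$
A nonzero $c$ lies in $\Omega$ exactly when $c_ic_j\ne1$ for all $i\neq j$. We put $B=b_0b_2$, $C=c_0c_2$, $T=T(b)$, and
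$$m_z(X)=(X+z_0)(X+z_2),\qquad m_z^*(X)=(z_1X+1)(z_3X+1).$$
For $b\notin\mu_{q+1}$ the polynomials $m_b$ and $m_b^*$ are coprime, and for $\epsilon\in\mu_{q+1}$ we define
\begin{equation}\label{nu}
\nu_b(\epsilon)=\#\{\alpha\in\mu_{q+1}:m_b(\alpha)=\epsilon\, m_b^*(\alpha)\}
=\#\{\alpha\in\mu_{q+1}:\epsilon\alpha^2\varphi(\alpha+b)^2=1\}.
\end{equation}
Zeros of quadratics are taken in the projective line, on which $X\mapsto X^{-q}$ has fixed set $\mu_{q+1}$. This map permutes the zeros of $m_b+\epsilon m_b^*=(1+\epsilon\bar B)X^2+(T+\epsilon\bar T)X+B+\epsilon$. Therefore
\begin{equation}\label{nuval}
\nu_b(\epsilon)=1\ \text{ if }T=\epsilon\bar T,\qquad \nu_b(\epsilon)\in\{0,2\}\ \text{ otherwise}.
\end{equation}
Six propositions lead to the main theorem. The first is the substitution of \cite{LWZT,TZJT}, for an arbitrary multiplier. We attach to $x\notin\{0,1\}$ the pair $\alpha=\varphi(x+1)$, $\gamma=\alpha/\varphi(x)$, and abbreviate $m=m_c(\gamma)$, $m^*=m_c^*(\gamma)$.

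\begin{prop}\label{prop1}
Let $\alpha,\gamma\in\mu_{q+1}$. If $\gamma=c$, an element with pair $(\alpha,\gamma)$ solves \eqref{main} if and only if $\alpha=b$. If $\gamma\ne c$, at most one solution has this pair. It exists if and only if $\alpha\ne b$, $c\alpha\neq b\gamma$ and $E_1=E_2=0$, where
\begin{align*}
E_1&=m^*(\alpha+b_0)(\alpha+b_2)+m(b_1\alpha+1)(b_3\alpha+1),\\
E_2&=m^*(c_0\alpha+b_0\gamma)(c_2\alpha+b_2\gamma)+m(b_1\alpha+c_1\gamma)(b_3\alpha+c_3\gamma).
\end{align*}
\end{prop}
\begin{proof}
With $\beta=\alpha/\gamma$, equation \eqref{main} reads $\beta(\gamma+c)x=\alpha+b$. This settles the case $\gamma=c$. Otherwise it determines $x$, whose conjugates are
\begin{equation}\label{xi}
x_i=\frac{\alpha+b_i}{\beta(\gamma+c_i)}\quad(i=0,2),\qquad x_i=\frac{b_i\alpha+1}{c_i\gamma+1}\quad(i=1,3).
\end{equation}
The two inequalities say that $x\ne0,1$. This $x$ has the prescribed pair if and only if
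\begin{equation}\label{rel}
\beta^2x_0x_2=x_1x_3,\qquad \alpha^2(x_0+1)(x_2+1)=(x_1+1)(x_3+1).
\end{equation}
By \eqref{xi}, these equations are $E_1=0$ and $E_2=0$.
\end{proof}

\begin{prop}\label{prop2}
For $c\in\mu_{q+1}\setminus\{1\}$,
$$\Delta(c,b)=\begin{cases}q^2-q+1,&b\in\{1,c\},\\ (q-1)^2,&b\in\mu_{q+1}\setminus\{1,c\},\\ \nu_b(1)\nu_b(c^2),&b\notin\mu_{q+1}.\end{cases}$$
\end{prop}
\begin{proof}
The first line follows from \eqref{sym} and Lemma \ref{known}. Here $m=c^2m^*$. Put $\alpha'=c\alpha/\gamma$. For $\gamma\ne c$, the system $E_1=E_2=0$ becomes
$$m_b(\alpha)=c^2m_b^*(\alpha),\qquad m_b(\alpha')=m_b^*(\alpha').$$
If $b\notin\mu_{q+1}$, each solution of this system has $\alpha\ne\alpha'$, that is, $\gamma\neq c$. Proposition \ref{prop1} then gives the third line. If $b\in\mu_{q+1}$, then $m_b=b^2m_b^*$, and a solution with $\alpha,\alpha'\ne b$ would force $c^2=b^2=1$. So for $b\neq1,c$ the solutions of \eqref{main} are the $x$ with $\varphi(x+1)=b$ and $\varphi(x)=b/c$. Lemma \ref{cyc} counts them.
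\end{proof}

Next we eliminate $\alpha$. Write $E_1=\sum A_j\alpha^j$ and $E_2=\sum A'_j\alpha^j$. With $S=b_0c_2+b_2c_0$,
$$\begin{array}{lll}
A_2=m^*+\bar Bm,&A_1=Tm^*+\bar Tm,&A_0=Bm^*+m,\\[2pt]
A'_2=Cm^*+\bar Bm,\quad&A'_1=\gamma(Sm^*+\bar Sm),\quad&A'_0=\gamma^2(Bm^*+\bar Cm).
\end{array}$$
The resultant of $E_1$ and $E_2$ is
\begin{equation}\label{res}
R=(A_2A'_0+A_0A'_2)^2+(A_2A'_1+A_1A'_2)(A_1A'_0+A_0A'_1).
\end{equation}
These expressions make sense with the $b_i,c_i$ as indeterminates, a bar denoting the shift $i\mapsto i+1$. At $\gamma=c_i$ $(i=0,2)$ the quadratics have the common zero $b_i$, and at $\gamma=1/c_i$ $(i=1,3)$ they have the common zero $1/b_i$. Thus
$$P=R/(mm^*)$$
is a polynomial. It has degree at most $8$ in $\gamma$ and total degree at most $8$ in the $b_i$, and
\begin{equation}\label{ends}
P=\bar C(\bar B+\bar C)^2(B+1)^2\gamma^8+\dots+C(B+C)^2(\bar B+1)^2.
\end{equation}
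Shifting the indices and replacing $\gamma$ by $1/\gamma$ has the effect
\begin{equation}\label{conj}
A_j\mapsto A_{2-j}/\gamma^2,\qquad A'_j\mapsto A'_{2-j}/\gamma^4,\qquad P\mapsto P/\gamma^8.
\end{equation}

\begin{prop}\label{prop3}
Let $c\in\Omega$. If $b\notin\Omega$ or $b/c\notin\Omega$, then $\Delta(c,b)\le4$. Otherwise $\Delta(c,b)\le8$, and if $P$ has no multiple zero, then $\Delta(c,b)$ is the number of its zeros in $\mu_{q+1}$.
\end{prop}
\begin{proof}
For $b\notin\Omega$, use \eqref{sym}, Lemma \ref{known}, Proposition \ref{prop2} and $\Delta(0,c)=1$. The case $b/c\notin\Omega$ follows by the last identity in \eqref{sym}.

Let $b,b/c\in\Omega$. Then $P(0)\ne0$ by \eqref{ends}, and $\Delta(c,b)$ counts the pairs in $\mu_{q+1}^2$ with $E_1=E_2=0$. Fix $\gamma\in\mu_{q+1}$. We have $mm^*\ne0$, and $E_1$ is a nonzero polynomial in $\alpha$. A common zero of $E_1$ and $E_2$ exists exactly when $P(\gamma)=0$. If there are two, then $E_2$ is a multiple of $E_1$, so all three brackets in \eqref{res} vanish and $\gamma$ is a multiple zero of $P$. Hence $\Delta(c,b)\le 8$. If there is only one, it is fixed by $\alpha\mapsto\alpha^{-q}$ because of \eqref{conj}, so it lies in $\mu_{q+1}$.
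\end{proof}

For multipliers in $\F_q$ there is a parity obstruction.

\begin{prop}\label{prop4}
Let $c\in\F_q\setminus\{0,1\}$ and $b,b/c\in\Omega$.

{\rm(1)} If $P$ has no multiple zero, then $\gamma\mapsto\gamma^{-q}$ permutes its eight zeros with sign $(-1)^{n+1}$.

{\rm(2)} If $n$ is even, then $\Delta(c,b)\le6$.
\end{prop}
\begin{proof}
This is a discriminant computation, given in Appendix A.
\end{proof}

\begin{prop}\label{prop5}
Let $c\in\Omega$, and regard $b_0,\dots,b_3$ as indeterminates. Then $P$ is separable over $\Bbbk(b_0,\dots,b_3)$, and its Galois group $\Gamma$ contains $A_8$. If $c\notin\F_q$, then $\Gamma=S_8$.
\end{prop}
\begin{proof}
We use two specializations, neither of which kills the leading coefficient in \eqref{ends}. For $(b_0,\dots,b_3)=(t,0,0,0)$, formula \eqref{res} gives
\begin{equation}\label{quintic}
P=m^*(\gamma+c_0)\left[(\gamma+c_2)(\bar C\gamma^2+C)^2+t^2c_2\gamma(\bar C\gamma+c_2)m^*\right].
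\end{equation}
The two summands in the bracket are coprime. Indeed, the second does not vanish at $\gamma=c_2$, since $c_ic_j\ne1$ for $i\neq j$. It vanishes at $\gamma=(C/\bar C)^{1/2}$ only if one $c_i$ is the product of the other three, which means $F(c)=1$, that is, $c=1$. The bracket is therefore an irreducible quintic over $\Bbbk(t^2)$. Having odd degree, it is irreducible and separable over $\Bbbk(t)$.

For $(b_0,\dots,b_3)=(s,1/s,sz,c_0c_3/s)$, put $t=s^{-2}$ and $\alpha=sa$. Then $E_1=s^2(a+1)L_1$ and $E_2=s^2(c_0a+\gamma)L_2$, where
$$L_1=m^*(a+z)+tm(c_0c_3a+1),\qquad L_2=m^*(c_2a+z\gamma)+tc_3m(a+c_1\gamma).$$
Multiplicativity of the resultant gives $P=s^4Q_1Q_2Q_3$, with
\begin{gather*}
Q_1=(c_3\gamma+1)(z\gamma+c_2)+tc_3m,\qquad Q_2=(c_1\gamma+1)(\gamma+c_0z)+tc_0m,\\
Q_3=zm^*W+tV,\qquad W=m^*+tc_3(\gamma+c_0)(c_0\gamma+1),\\
V=(\gamma+c_0)\left[m^*(\bar C\gamma+c_2)+tc_3m(c_0\bar C\gamma+1)\right].
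\end{gather*}
The coefficients of $t^0$ and $t^4$ in $Q_1Q_2Q_3$ are $zm^{*3}(z\gamma+c_2)(\gamma+c_0z)$ and $c_0c_3^2m^3(\gamma+c_0)(c_0\bar C\gamma+1)$. The first is prime to $m$ and the second to $m^*$. Together with \eqref{ends}, this shows that the generic $P$ is prime to $\gamma mm^*$.

Step 1: $\Gamma\supseteq A_8$. Let $\gamma$ be a root of the generic $P$, and let $\alpha$ be a common zero of $E_1,E_2$. Since $A_2+A'_2=(1+C)m^*$ and $\gamma^2A_0+A'_0=\gamma^2(1+\bar C)m$ are nonzero, $\alpha\ne0,\infty$. Put $\beta=\alpha/\gamma$ and define $x_0,\dots,x_3$ by \eqref{xi}. Then \eqref{rel} holds, and
$$b_i=\alpha^{(-1)^i}(x_i+1)+c_i\beta^{(-1)^i}x_i.$$
So $\Bbbk(x_0,\dots,x_3,\alpha,\beta)$ has transcendence degree $4$. By \eqref{rel}, either two of the $x_i$ equal $0$, or none does and $\beta^2\in\Bbbk(x_0,\dots,x_3)$. Likewise, either two of them equal $1$, or none does and $\alpha^2\in\Bbbk(x_0,\dots,x_3)$. If some $x_i$ were $0$ or $1$, the transcendence degree would thus be at most $3$. It follows that the $x_i$ are algebraically independent and that $\alpha,\beta$ are the square roots prescribed by \eqref{rel}. Hence the algebraic relations among $b_0,\dots,b_3,\gamma$ do not depend on the root chosen, and all roots of $P$ are conjugate. The specialization \eqref{quintic} has a simple root, so $P$ is irreducible and separable. By \eqref{quintic} and Lemma \ref{spec}, $5$ divides $|\Gamma|$. Now apply Lemma \ref{jordan}.

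Step 2: a transposition when $c\notin\F_q$. The polynomials $Q_1,Q_2$ have degree one in $(t,z)$, with coprime coefficients, so they are irreducible. Setting $t=0$ shows that $Q_1\nmid Q_2Q_3$ and $Q_2\nmid Q_3$. Thus the $Q_j$ are pairwise coprime. By Hensel's lemma, $Q_1$ and $Q_2$ have simple roots in $\Bbbk(t)((1/z))$, so they split there. Modulo $1/z$, the quartic $Q_3/z$ reduces to $m^*W$. Since $c_0\ne c_1,c_3$, the polynomial $m^*$ is prime to $(\gamma+c_0)(c_0\gamma+1)$. So $W$ is an irreducible quadratic over $\Bbbk(t)$, and it is separable because $c_0\neq1$.

Case (i): $c_1\ne c_3$. Over $\Bbbk(t)((1/z))$, the quartic $Q_3$ is a product of two distinct linear factors and an irreducible separable quadratic.

Case (ii): $c_1=c_3$, so that $c_0=c_2$. The same holds over $\overline{\Bbbk(t)}((1/z))$. Here $W$ gives the linear factors. The factor lifting $m^*$ is Eisenstein in $\gamma+1/c_1$, since $V(1/c_1)\ne0$. A root of it satisfies $z=tV/(m^*W)$ and is transcendental over $\Bbbk(t)$. As $m^*$ is a square, that root can be multiple only if the derivative of $V/W$ with respect to $\gamma$ vanishes identically. But at $t=0$ this derivative is $c_0(\bar C+1)\ne0$.

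In both cases Lemma \ref{spec} gives a transposition in $\Gamma$.
\end{proof}

For $c\in\Omega$, call $\sigma\in S_8$ \emph{admissible} if $c\notin\F_q$, or if $c\in\F_q$ and $\sigma$ has sign $(-1)^{n+1}$.

\begin{prop}\label{prop6}
Let $c\in\Omega$, and let $p_i$ be the proportion of admissible permutations that have exactly $i$ fixed points.

{\rm(1)} $\omega_{c,i}=p_iq^4+O(q^{7/2})$, with an absolute implied constant.

{\rm(2)} If $n\ge47$ and $p_i>0$, then $\omega_{c,i}>0$.
\end{prop}
\begin{proof}
Let $X=(X_1,\dots,X_4)$ be the coordinates of $b$ in a basis of $K$ over $\F_q$. The $b_i$ are independent linear forms in $X$. Fix $\xi\in\F_{q^2}\setminus\F_q$ and put
$$\Pi(X,Z)=(Z+\bar\xi)^8P\left(\frac{Z+\xi}{Z+\bar\xi}\right)=\sum_{j=0}^8\pi_j(X)Z^j.$$
By \eqref{conj}, $\Pi\in\F_q[X,Z]$. Also $\deg\pi_j\le8$, and $\pi_8=P(1)\ne0$ because $P$ is irreducible. With $M=b_0b_1b_2b_3$, the polynomial
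$$\mathcal D=\pi_8\cdot{\rm disc}_Z(\Pi)\cdot M(M+1)(M+C\bar C)\in\F_q[X]$$
is nonzero and has degree at most $132$. If $X\in\F_q^4$ and $\mathcal D(X)\ne0$, then $b,b/c\in\Omega$, and $\Delta(c,b)$ is the number of roots of $\Pi(X,Z)$ in $\F_q$ by Proposition \ref{prop3}.

Let $Q\in\{q,q^3\}$, and let $\Fr$ be the $Q$-th power map. Say that $X\in\F_Q^4$ has \emph{type} $\sigma$ if $\mathcal D(X)\ne0$ and $\Fr$ permutes the roots of $\Pi(X,Z)$ with the cycle type of $\sigma$. The variety
$$\mathcal V=\Big\{(X,Z_1,\dots,Z_8):\ \mathcal D(X)\ne0,\ \Pi(X,Z)=\pi_8(X)\prod_{j=1}^8(Z+Z_j)\Big\}$$
is an unramified $S_8$-cover of $\{\mathcal D\ne0\}$. If $\Gamma=S_8$ it is absolutely irreducible. If $\Gamma=A_8$ it has two disjoint components, which odd permutations interchange. Let $\mathcal C$ be the set of $\sigma$ for which $\sigma^{-1}\Fr$ preserves the components. It is a coset of $\Gamma$, and it is the same for both values of $Q$. Above a point of type $\sigma$, the map $\sigma^{-1}\Fr$ has $8!/k_\sigma$ fixed points, where $k_\sigma$ is the size of the conjugacy class of $\sigma$. It has no other fixed points in $\mathcal V$. In particular, only types in $\mathcal C$ occur.

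Let $\sigma\in\mathcal C$. By Hilbert's Theorem 90, a linear change of $Z_1,\dots,Z_8$ turns $\sigma^{-1}\Fr$ into $\Fr$, and the closure of each component becomes an absolutely irreducible variety over $\F_Q$. It has dimension $4$ and, by B\'ezout's inequality, degree at most $9\cdot10\cdots16<2^{29}$. At most $132\cdot2^{29}Q^3$ of its rational points lie on $\mathcal D=0$. For $Q\ge2^{130}$, Lemma \ref{CM} shows that the number of points of type $\sigma$ is
\begin{equation}\label{count}
\frac{k_\sigma}{|\Gamma|}(Q^4+E),\qquad |E|\le2^{58}Q^{7/2}+2^{128}Q^3<Q^4.
\end{equation}

If $c\notin\F_q$, then $\mathcal C=S_8$. If $c\in\F_q$ and $q>132$, some $X\in\F_q^4$ has $\mathcal D(X)\ne0$, so by Proposition \ref{prop4} the set $\mathcal C$ contains all admissible permutations. For $n\ge130$ it contains no others, by Proposition \ref{prop4} and \eqref{count} with $Q=q$. Since $\mathcal D$ has at most $132q^3$ zeros in $\F_q^4$, part (1) follows.

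For (2) we pass to a curve. Let $\sigma$ be admissible with $i$ fixed points. As $q^3\ge2^{130}$, by \eqref{count} there are $X',X''\in\F_{q^3}^4$ of cycle types $(7,1)$ and $(5,3)$ if $\sigma$ is even, and of cycle types $(8)$ and $(5,2,1)$ if $\sigma$ is odd. Choose $t',t''\in\F_{q^3}\setminus\F_q$ that are not conjugate over $\F_q$. The Chinese remainder theorem gives $X(t)\in\F_q[t]^4$ of degree at most $5$ with $X(t')=X'$ and $X(t'')=X''$. By Lemmas \ref{spec} and \ref{jordan}, the Galois group of $\Pi(X(t),Z)$ over $\F_{q^3}(t)$ contains $A_8$. So does the group over $\Bbbk(t)$, which is a normal subgroup with cyclic quotient.

Repeat the construction of $\mathcal V$ and $\mathcal C$ over the $t$-line. The new coset contains the type of $X'$, hence also $\sigma$. A component of the new cover, with the $\F_q$-structure given by $\sigma^{-1}\Fr$ for $Q=q$, is a smooth absolutely irreducible curve. Any rational point on it gives $t\in\F_q$ such that $X(t)$ has type $\sigma$.

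To bound its genus, let $\mathcal F_j=\Bbbk(t,Z_1,\dots,Z_j)$ have genus $g_j$ and degree $d_j$ over $\Bbbk(t)$. We have $e_j=d_j/d_{j-1}\le9-j$. Since $\Pi(X(t),Z)$ has degree at most $40$ in $t$, we also have $[\mathcal F_j:\Bbbk(Z_j)]\le40d_j/8$. Castelnuovo's inequality \cite[Theorem 3.11.3]{St}, applied to the subfields $\mathcal F_{j-1}$ and $\Bbbk(Z_j)$, gives $g_j\le e_jg_{j-1}+5(e_j-1)d_j$. Hence $g_j/d_j\le g_{j-1}/d_{j-1}+5(8-j)$, and $g_8\le140\cdot8!$. The curve omits at most $(5\cdot132+1)\cdot8!$ points of its smooth projective model. By the Hasse--Weil bound it has at least
$$q+1-280\cdot8!\sqrt q-661\cdot8!$$
rational points, and this is positive for $q\ge2^{47}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm1}
Let $n\ge1$, $q=2^n$, and $F(x)=x^{q^3+q^2+q-1}$ on $\F_{q^4}$.

{\rm(1)} If $c\in\mu_{q+1}\setminus\{1\}$, then ${}_c\Delta_F=q^2-q+1$.

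{\rm(2)} If $c\ne0$ and $c\notin\mu_{q+1}\cup\mu_{q^2+1}$, then
$${}_c\Delta_F\le\begin{cases}6,&\text{if $c\in\F_q$ and $n$ is even},\\ 8,&\text{otherwise}.\end{cases}$$
For $n\ge47$, equality holds for every such $c$.
\end{thm}
\begin{proof}
In Proposition \ref{prop2} we have $\nu_b(1)\nu_b(c^2)\le4$, which gives (1) for $q\ge4$. For $q=2$ the two factors count disjoint subsets of $\mu_3$, so their product is at most $2$. The bounds in (2) follow from Propositions \ref{prop3} and \ref{prop4}. A transposition is admissible in the first case and the identity in the second, so Proposition \ref{prop6} gives equality.
\end{proof}

Table \ref{tab} puts Theorem \ref{thm1} beside the earlier results. Some condition on $n$ is needed for equality: for $n=1$ the function $F$ is equivalent to the inverse function, and ${}_c\Delta_F\le3$ for all $c\neq1$ \cite{EFRST}.

\begin{table}[!htb]
\caption{The $c$-differential uniformity of $x^{q^3+q^2+q-1}$ over $\F_{q^4}$}\label{tab}
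\centering
\begin{tabular}{llll}
\hline
$c$&all $n$&$n\ge47$&Ref.\\
\hline
$0$&$1$&$1$&$F$ is a permutation\\
$1$&$q^2$&$q^2$&\cite{LWZT,TLWZTJ}\\
$\mu_{q^2+1}\setminus\{1\}$&$2$&$2$&\cite{TZJT,TLWZTJ}\\
$\mu_{q+1}\setminus\{1\}$&$q^2-q+1$&$q^2-q+1$&Theorem \ref{thm1}\\
$\F_q\setminus\{0,1\}$, $n$ even&$\le6$&$6$&Theorem \ref{thm1}\\
all other cases&$\le8$&$8$&Theorem \ref{thm1}\\
\hline
\end{tabular}
\end{table}

The same propositions give the spectra.

\begin{thm}\label{thm2}
{\rm(1)} Let $c\in\mu_{q+1}\setminus\{1\}$. On $\mu_{q+1}$, the function $b\mapsto\Delta(c,b)$ takes the value $q^2-q+1$ twice and the value $(q-1)^2$ exactly $q-1$ times. Outside $\mu_{q+1}$ it takes the values $1,2,4$ exactly
$$q^2-q-1,\qquad q^2(q-1),\qquad q^2(q-1)(q-2)/4$$
times, respectively, and is zero elsewhere.

{\rm(2)} Let $c\in\Omega$, and put $\varepsilon=1$ if $c\in\F_q$ and $\varepsilon=0$ otherwise. For $0\le i\le8$,
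$$\omega_{c,i}=\frac{D_{8-i}+\varepsilon(-1)^{n+i}(7-i)}{i!\,(8-i)!}\,q^4+O(q^{7/2}),$$
where $(D_0,\dots,D_8)=(1,0,1,2,9,44,265,1854,14833)$ and the implied constant is absolute.
\end{thm}
\begin{proof}
(1) We use Proposition \ref{prop2} and \eqref{nuval}. Outside $\mu_{q+1}$, the value $1$ occurs exactly when $T=0$, that is, for $b\in\F_{q^2}$. Let $\{\epsilon,\epsilon'\}=\{1,c^2\}$. The set $\mathcal B=\{b:T=\epsilon\bar T\ne0\}$ has $q^2(q-1)$ elements and is invariant under translation by $\F_{q^2}$. By \eqref{nu}, the map $(b,\alpha)\mapsto b+\alpha$ is a bijection from the pairs counted by $\sum_{b\in\mathcal B}\nu_b(\epsilon')$ onto $\mathcal B$. So $\nu_b(\epsilon')=2$ for half of the $b\in\mathcal B$. The two choices of $\epsilon$ give the frequency of the value $2$. That of $4$ follows from $\sum_b\Delta(c,b)=q^4$.

(2) There are $D_j$ derangements of $j$ letters, and the even ones outnumber the odd ones by $(-1)^{j-1}(j-1)$. Now apply Proposition \ref{prop6}.
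\end{proof}

For the APcN property alone, much smaller fields can be handled. The next proposition holds for every $n$.

\begin{prop}\label{prop7}
If $c\notin\F_{q^2}$ and ${}_c\Delta_F\le2$, then $(1+C)/T(c)\in\F_q$.
\end{prop}
\begin{proof}
Put $w(u,v)=q^{-2}\sum_{x\in K}\chi(ux+vf(x))$. As in Niho's work \cite{Ni}, the polar decomposition gives
\begin{equation}\label{niho}
w(u,v)=\#\{\lambda\in\mu_{q^2+1}:T(u\lambda)=\overline{T(v\lambda)}\}-1.
\end{equation}
Let $v\ne0$ and $y=u/f(v)$, so that $w(u,v)=w(y,1)$. If $y\notin\mu_{q+1}$, summing over the fibres of $\varphi$ and using Lemma \ref{cyc} gives $w(y,1)=1-\nu_y(1)$. If $y\in\mu_{q+1}$, then $T(y)=0$. So by \eqref{nuval},
\begin{equation}\label{walsh}
w(u,v)\ge2\ \Rightarrow\ y\in\mu_{q+1},\qquad w(u,v)=0\ \Rightarrow\ T(y)\in\F_q.
\end{equation}

Now let $v=1/(1+c)$, so that $cv=v+1$, and let $\tau=T(v)\neq0$. We evaluate $\Sigma=\sum\Delta(c,b)$ over the line $b\in1+(1+c)\F_{q^2}$. Consider the additive group
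$$L=\{(a,b):a\in\F_{q^2},\ b\in\bar a+(1+c)\F_{q^2}\}.$$
The number of $(x,x')\in K^2$ with $(x+x',f(x')+cf(x))\in L$ is $q^2+(q^2-1)\Sigma$. The annihilator of $L$ consists of $\F_{q^2}\times\{0\}$ and the pairs $(zu,\bar zv)$ with $z\in\F_{q^2}^*$ and $u\in\mathcal U=\{u:T(u)=\bar\tau\}$. Write $w=w(u,v)$ and $w'=w(u,cv)$. By orthogonality of characters, the same number is $q^4+(q^2-1)\sum_{\mathcal U}ww'$. Hence $\Sigma=q^2+\sum_{\mathcal U}ww'$.

In \eqref{niho}, for both $w$ and $w'$, the element $\lambda=1$ is counted for every $u\in\mathcal U$, and each other $\lambda$ for exactly one $u\in\mathcal U$. So $w,w'\ge0$ and $\sum w=\sum w'=|\mathcal U|=q^2$. This yields
$$\Sigma=2q^2+\sum_{u\in\mathcal U}(w-1)(w'-1).$$
Since $\Delta(c,1)$ is odd by \eqref{sym}, the hypothesis gives $\Sigma<2q^2$. Thus for some $u\in\mathcal U$ and some ordering $\{v',v''\}=\{v,v+1\}$ we have $w(u,v')\ge2$ and $w(u,v'')=0$. By \eqref{walsh}, $u\in\mu_{q+1}v'$, which forces $u=\bar\tau v'/\tau$. By \eqref{walsh} again, $\F_q$ contains
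$$T\left(\frac{u}{f(v'')}\right)=\frac{\bar\tau\,T(1/v'')}{\tau\,\varphi(v'')}=\frac{\bar\tau}{(v''_0v''_1v''_2v''_3)^{1/2}}.$$
So $\tau\in\F_q$. Finally, $1/\tau=1+(1+C)/T(c)$.
\end{proof}

\begin{thm}\label{thm3}
Suppose that $n\ge8$ or $c\notin\F_{q^2}$. Then $F$ is APcN if and only if $c\in\mu_{q^2+1}\setminus\{1\}$.
\end{thm}
\begin{proof}
Sufficiency is Lemma \ref{known}. Let $F$ be APcN at $c\notin\F_{q^2}$, with polar decomposition $c=\lambda z$, $\lambda\ne1$. The substitution $y=cf(x)$, $y'=f(x')$ turns the system $x+x'=a$, $f(x')+cf(x)=b$ into $y+y'=b$, $f(y')+f(y)/f(c)=a$. So $F$ is also APcN at $1/f(c)=1/(\lambda\bar z)$. By Proposition \ref{prop7},
$$\frac{z+1/z}{\lambda+1/\lambda}\in\F_q\qquad\text{and}\qquad\frac{\bar z+1/\bar z}{\lambda+1/\lambda}\in\F_q.$$
If $z\ne1$, multiplying these gives $\lambda+1/\lambda\in\F_q$. Then $\lambda\in\F_{q^2}\cap\mu_{q^2+1}=\{1\}$, a contradiction. Hence $c=\lambda$.

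Now let $c\in\F_{q^2}$. If $c\notin\Omega$, then $F$ is not APcN by Table \ref{tab}. If $c\in\Omega$ and $n\ge8$, Appendix B constructs $b$ with $\Delta(c,b)\ge3$.
\end{proof}

\section{Concluding remarks}

The $c$-differential uniformity of $x^{q^3+q^2+q-1}$ is at most $8$ for all $n$ and all $c\notin\mu_{q+1}$, and it is now known exactly at every multiplier when $n\ge47$. Two finite problems remain open here: the exact values for $c\in\Omega$ with $2\le n\le46$, and the exclusion of the APcN property for $c\in\Omega\cap\F_{q^2}$ with $2\le n\le7$. We do not expect the thresholds $47$ and $8$ to be sharp.

\section*{Appendix A: Proof of Proposition \ref{prop4}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For a separable $h\in\F_q[s]$, let $\epsilon(h)\in\F_2$ be the parity of the Frobenius permutation of its roots. Let $\mathcal O$ be the unramified extension of $\mathbb Z_2$ with residue field $\F_q$. By the Stickelberger--Swan theorem \cite{Sw}, a monic $h$ has $\epsilon(h)=0$ if and only if the discriminant of a monic lift is a square in $\mathcal O$. Also, $1+4a$ is a square in $\mathcal O$ if and only if the residue of $a$ has absolute trace zero.

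\begin{lem}\label{swan}
Let $a_j\in\F_q$, $a_3\neq0$, and $\Theta=a_6^5+a_4a_6^3+a_2a_6^2$. Assume that the leading and constant coefficients of $h$ are nonzero.

{\rm(1)} If $h=s^8+a_6s^6+a_4s^4+a_3s^3+a_2s^2+a_0$, then $\epsilon(h)=\Tr_1^n\big((\Theta+a_2^3/a_0)/a_3^2\big)$.

{\rm(2)} If $h=s^6+a_6s^4+a_4s^2+a_3s+a_2$, then $\epsilon(h)=\Tr_1^n\big(1+(\Theta+a_2a_4)/a_3^2\big)$.

{\rm(3)} If $h=a_4s^4+a_3s^3+a_2s^2+a_0$, then $\epsilon(h)=\Tr_1^n\big(1+a_2^3/(a_0a_3^2)\big)$.
\end{lem}
\begin{proof}
Each $h$ is separable. Lift the $a_j$ to $\mathcal O$, and let $S_j=\sum r^j$ over the roots $r$ of the lift. In (1) and (2), Newton's identities show that $S_1=S_3=0$, that $S_2,S_4$ are even, and that $S_6\equiv2(a_6^3+a_4a_6+a_2)\pmod 4$. We use
$$\prod(1+2w_r)\equiv1+2\sum w_r+2\Big(\sum w_r\Big)^2-2\sum w_r^2\pmod8.$$

In (1), $h'(r)\equiv3a_3r^2(1+2w_r)\pmod 8$ with $w_r=(3a_6r^3+2a_4r+a_2/r)/(3a_3)$. Here $S_{-1}=0$ and $S_{-2}=-2a_2/a_0$. So $\sum w_r=0$ and $\sum w_r^2\equiv2(\Theta+a_2^3/a_0)/a_3^2\pmod4$. The discriminant is $\prod h'(r)$, and the claim follows.

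In (2), $h'(r)=h'(r)-6h(r)/r=-5a_3(1+2w_r)$ with $w_r=(a_6r^3+2a_4r+3a_2/r)/(5a_3)$. Here $S_{-1}=-a_3/a_2$ and $S_{-2}=a_3^2/a_2^2-2a_4/a_2$. So $\sum w_r=-3/5$ and $\sum w_r^2\equiv9/25+2(\Theta+a_2a_4)/a_3^2\pmod4$. Up to a square, the discriminant $-\prod h'(r)$ is $5+4(\Theta+a_2a_4)/a_3^2$.

In (3), the monic reciprocal polynomial is $s^4+us^2+vs+a_4/a_0$ with $u=a_2/a_0$ and $v=a_3/a_0$. Its discriminant is $-27v^4-4u^3v^2$ modulo $8$.
\end{proof}

The following form of the system is valid for all $c\in\Omega\cap\F_{q^2}$. Put $\gamma=(y+c)/(\bar cy+1)$. This substitution permutes $\mu_{q+1}$, commutes with $y\mapsto y^{-q}$, and gives $m=y^2m^*$. On functions of $y$, a bar will conjugate the coefficients and invert $y$. Dividing $E_1$ by $m^*y$ and $E_2$ by $m^*y\gamma$, we obtain
\begin{equation}\label{two}
p_j\alpha^2+h_j\alpha+\bar p_j=0\qquad(j=1,2),
\end{equation}
$$p_1=\frac1y+\bar By,\quad h_1=\frac Ty+\bar Ty,\quad p_2=\frac1\gamma\Big(\frac{c^2}y+\bar By\Big),\quad h_2=\frac{cT}y+\bar c\bar Ty.$$
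Expansion gives
\begin{equation}\label{DU}
\begin{aligned}
D&:=p_1\bar p_2+\bar p_1p_2=\frac{\Lambda+\bar\Lambda y^2}{(y+c)(\bar cy+1)},\\
U&:=h_1p_2+h_2p_1=\frac{U_0+U_1y+U_2y^2+U_3y^3}{y(y+c)},
\end{aligned}
\end{equation}
where $\Lambda=(1+c^2)B\bar B+(1+c^2\bar c^2)B+c^2(1+\bar c^2)$ and
$$\begin{array}{ll}
U_0=c(1+c\bar c)T,&U_1=(1+c^2)\bar BT+c(c+\bar c)\bar T,\\[2pt]
U_2=(c+\bar c)\bar BT+\bar c(1+c^2)\bar T,\quad&U_3=(1+c\bar c)\bar B\bar T.
\end{array}$$
Since $\Lambda+c^2\bar\Lambda=(1+c\bar c)^2(B+c^2)(\bar B+1)$, we have $\Lambda\ne0$ for $B\ne1,c^2$. Then $D$ has a single zero $\eta$, which lies in $\mu_{q+1}$. For $y\in\mu_{q+1}\setminus\{\eta\}$, the system \eqref{two} is equivalent to $D/\alpha=U$, $D\alpha=\bar U$. It has one solution $\alpha\in\mu_{q+1}$ if $D^2+U\bar U=0$, and none otherwise.

\begin{proof}[Proof of Proposition \ref{prop4}]
Now $\bar c=c$ and $B\ne0,1,c^2$. Define $l,t\in\F_{q^2}$ by $l^2=\Lambda/(1+c^2)=B\bar B+(1+c^2)B+c^2$ and $t^2=T$. Put
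\begin{align*}
g&=(y+c)(cy+1)(\bar By+c)(cy+B)=c^2(\bar By^4+B)+py^2+cy(l+\bar ly)^2,\\
H&=y^2(l+\bar ly)^4+(t+\bar ty)^4g,
\end{align*}
where $p=c^2(B+\bar B)+(1+c^2)(c^2+B\bar B)$. The numerator of $U$ in \eqref{DU} is $(1+c^2)(t+\bar ty)^2(\bar By+c)$. So the resultant of \eqref{two} is
$$D^2+U\bar U=\frac{(1+c)^4H}{y^2(y+c)^2(cy+1)^2},$$
and hence $(cy+1)^8P=(1+c)^{12}H$. Let $J=l\bar t+\bar lt\in\F_q$.

If $J=0$, then $t\in l\F_q$, and $\eta=l/\bar l$ is a zero of $H$ of multiplicity at least four. Also $h_1(\eta)=0$, so $\eta$ gives at most one solution. Thus $\Delta(c,b)\le5$ and $P$ has a multiple zero.

Let $J\ne0$, and substitute $y=(ts+l)/(\bar ts+\bar l)$. This turns $y\mapsto y^{-q}$ into $s\mapsto s^q$, and $\eta$ corresponds to $s=0$. With $u=t\bar t$ and $v=l\bar l$ we find
\begin{gather*}
G:=(\bar ts+\bar l)^4g=G_4s^4+G_3s^3+G_2s^2+G_0,\\
G_4=c^2(\bar BT^2+B\bar T^2)+pu^2+cJ^2u,\qquad G_3=cJ^3,\qquad G_2=J^2(p+cv),\\
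h:=J^{-4}u^{-2}(\bar ts+\bar l)^8H=u^{-2}\left(s^4(us^2+Js+v)^2+G\right).
\end{gather*}
So $h$ has the shape in Lemma \ref{swan}(1), with $u^2(a_6,a_4,a_3,a_2,a_0)=(J^2,v^2+G_4,G_3,G_2,G_0)$. For $r=J^2/(cu^3)+v/(cu^2)\in\F_q$,
$$\frac{\Theta}{a_3^2}=\frac{J^4}{c^2u^6}+\frac{v^2+G_4}{c^2u^4}+\frac{p+cv}{c^2u^2}=r^2+r+\frac B{T^2}+\frac{\bar B}{\bar T^2}.$$
Since $T\ne0$, the polynomial $X^2+TX+B$ is irreducible over $\F_{q^2}$. Therefore
\begin{equation}\label{theta}
\Tr_1^n(\Theta/a_3^2)=\Tr_1^{2n}(B/T^2)=1.
\end{equation}

Case (i): $B\bar B\ne c^2$. The zeros $c,1/c,c/\bar B,B/c$ of $g$ are distinct, and $y\mapsto y^{-q}$ interchanges them in two pairs. So $G$ is a product of two distinct irreducible quadratics and $\epsilon(G)=0$. Lemma \ref{swan}(3) gives $\Tr_1^n(a_2^3/(a_0a_3^2))=\Tr_1^n(1)=n$ in $\F_2$. By Lemma \ref{swan}(1) and \eqref{theta}, $\epsilon(h)=n+1$. For even $n$, the octic $h$ therefore has at most six roots in $\F_q$. None is zero, so each gives one solution.

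Case (ii): $B\bar B=c^2$. Then $\eta=B/c$ is a double zero of $g$ and $H$, so $P$ has a multiple zero. We have $G=s^2(G_4s^2+G_3s+G_2)$ with an irreducible quadratic factor, whence $\Tr_1^n(G_2G_4/G_3^2)=1$. Further, $v=c(1+c^2)$ and $p=c^3(\eta+1/\eta)$. At $y=\eta$ this gives $J^2=vh_1$ and $p+cv=c^2p_1\bar p_1$, so that
$$\frac{a_2a_4}{a_3^2}=\frac{G_2G_4}{G_3^2}+\frac{p_1\bar p_1}{h_1^2}.$$
If $\eta$ gives no solution, all solutions come from the sextic $h/s^2$, and $\Delta(c,b)\le6$. If it gives a solution $\alpha$, then $p_1\alpha\in\F_{q^2}$ has trace $h_1\neq0$ and norm $p_1\bar p_1$ over $\F_q$, so $\Tr_1^n(p_1\bar p_1/h_1^2)=1$. Lemma \ref{swan}(2) and \eqref{theta} now give $\epsilon(h/s^2)=n+1$. For even $n$ the sextic has at most four roots in $\F_q$, and $\Delta(c,b)\le4+2$.

This proves (2). Only in Case (i) is $P$ free of multiple zeros, so (1) follows as well.
\end{proof}

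\section*{Appendix B: The case $c\in\F_{q^2}$ of Theorem \ref{thm3}}

Let $c\in\Omega\cap\F_{q^2}$ and $n\geq8$. We use \eqref{two} and \eqref{DU}, treating $B$ and $T$ as parameters. First we choose $\eta\in\mu_{q+1}$, $B\in\F_{q^2}\setminus\{1,c^2\}$ and $T\in\F_{q^2}^*$ such that $\theta=B/T^2\notin\F_q$ and, at $y=\eta$,
$$p_1h_1\ne0,\qquad(p_2,h_2)=k(p_1,h_1)\quad\text{for some }k\in\F_q.$$
If $c\in\F_q$, take $\eta=1$, $B=k=c$ and any $T\notin\F_q$. If $c\notin\F_q$, put $\zeta=(\eta+c)/(\bar c\eta+1)$ and take
$$\bar B=\frac{c^2+\zeta}{\eta^2(1+\zeta)},\qquad T=\eta(1+\bar c).$$
Here $\bar B$ is a nonconstant function of $\eta$ of degree at most $3$, so all but at most seven $\eta$ give $\zeta\ne1$ and $B\ne1,c^2$. At $y=\eta$ we get $p_1=p_2=(1+c^2)/(\eta(1+\zeta))$ and $h_1=h_2=c+\bar c$. Also $\bar\theta=1/(1+\zeta)+1/(1+c^2)$, so
$$\theta+\bar\theta=\frac{(1+c\bar c)^2}{(1+c)^2(1+\bar c)^2}\ne0.$$

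With these choices $D$, $U$ and $\bar U$ vanish at $\eta$. By \eqref{DU}, the function $\psi=U\bar U/D^2$ has poles only at $0,\infty,\eta$, each of order at most two. At $y=0$,
$$\psi=\theta\frac{\rho^2}{y^2}+\frac\rho y+\cdots,\qquad \rho=\frac{c(1+c\bar c)T^2}{\Lambda}\ne0.$$
Since $\bar\psi=\psi$, the substitution $y=(Z+\xi)/(Z+\bar\xi)$ with $\xi\in\F_{q^2}\setminus\F_q$ makes $\psi$ an element of $\F_q(Z)$. Let $\kappa\in\F_q^*$. As $\kappa\ne\theta$, the pole of $\kappa\psi$ at $y=0$ cannot be removed by adding a function of the form $r^2+r$. The curve $Y^2+Y=\kappa\psi$ is thus absolutely irreducible, and its genus is at most $2$. By the Hasse--Weil bound,
$$\Big|\sum_{y\in\mu_{q+1}\setminus\{\eta\}}(-1)^{\Tr_1^n(\kappa\psi(y))}\Big|\le4\sqrt q+1.$$
Let $\kappa_1=\theta+\bar\theta$, and let $\kappa_2$ be the value of $p_1\bar p_1/h_1^2$ at $\eta$. Both lie in $\F_q^*$. Whether or not they are equal, the number of $y\in\mu_{q+1}\setminus\{\eta\}$ with
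$$\Tr_1^n(\kappa_1\psi(y))=\Tr_1^n(\kappa_2\psi(y))=1$$
is at least $(q-12\sqrt q-3)/4$, which is positive for $q\ge256$.

Fix such a $y$, and replace $T$ by $T'=T\psi(y)^{-1/2}$. The first trace condition says that $X^2+T'X+B$ is irreducible over $\F_{q^2}$. Let $b\in K\setminus\F_{q^2}$ be one of its roots. The second condition says that, for this $b$, the system \eqref{two} has two solutions $\alpha\in\mu_{q+1}$ at $\eta$. At $y$ we now have $D^2=U\bar U$, which gives a third. By Proposition \ref{prop1}, $\Delta(c,b)\ge3$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AHV} Y. Aubry, F. Herbaut and J. F. Voloch, Maximal differential uniformity polynomials, Acta Arith. 188 (2019), 345--366.

\bibitem{BKM} D. Bartoli, L. K\"olsch and G. Micheli, Differential biases, $c$-differential uniformity, and their relation to differential attacks, arXiv:2208.03884.

\bibitem{BMW} L. D. Baumert, W. H. Mills and R. L. Ward, Uniform cyclotomy, J. Number Theory 14 (1982), 67--82.

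\bibitem{BS} E. Biham and A. Shamir, Differential cryptanalysis of DES-like cryptosystems, J. Cryptology 4 (1991), 3--72.

\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, Finite Fields Appl. 12 (2006), 155--185.

\bibitem{EFRST} P. Ellingsen, P. Felke, C. Riera, P. St\u{a}nic\u{a} and A. Tkachenko, $C$-differentials, multiplicative uniformity, and (almost) perfect $c$-nonlinearity, IEEE Trans. Inf. Theory 66 (2020), 5781--5789.

\bibitem{KM} K. H. Kim and S. Mesnager, Solving $X^{2^{3n}+2^{2n}+2^n-1}+(X+1)^{2^{3n}+2^{2n}+2^n-1}=b$ in $\F_{2^{4n}}$ and an alternative proof of a conjecture on the differential spectrum of the related monomial functions, Finite Fields Appl. 83 (2022), 102086.

\bibitem{L} S. Lang, Algebra, revised 3rd ed., Springer, 2002.

\bibitem{LWZT} N. Li, Y. Wu, X. Zeng and X. Tang, On the differential spectrum of a class of power functions over finite fields, arXiv:2012.04316.

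\bibitem{Ni} Y. Niho, Multi-valued cross-correlation functions between two maximal linear recursive sequences, Ph.D. thesis, University of Southern California, 1972.

\bibitem{N} K. Nyberg, Differentially uniform mappings for cryptography, EUROCRYPT '93, LNCS 765, Springer, 1994, 55--64.

\bibitem{QSL} L. Qian, M. Shi and W. Lu, A new method for solving the equation $x^d+(x+1)^d=b$ in $\F_{q^4}$ where $d=q^3+q^2+q-1$, arXiv:2305.10671.

\bibitem{St} H. Stichtenoth, Algebraic Function Fields and Codes, 2nd ed., Springer, 2009.

\bibitem{Sw} R. G. Swan, Factorization of polynomials over finite fields, Pacific J. Math. 12 (1962), 1099--1106.

\bibitem{TLWZTJ} Z. Tu, N. Li, Y. Wu, X. Zeng, X. Tang and Y. Jiang, On the differential spectrum and the APcN property of a class of power functions over finite fields, IEEE Trans. Inf. Theory 69 (2023), 582--597.

\bibitem{TZJT} Z. Tu, X. Zeng, Y. Jiang and X. Tang, A class of APcN power functions over finite fields of even characteristic, arXiv:2107.06464.

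\bibitem{V} J. F. Voloch, Symmetric cryptography and algebraic curves, in: Algebraic Geometry and Its Applications, World Scientific, 2008, 135--141.

\bibitem{WMLZ} Z. Wang, S. Mesnager, N. Li and X. Zeng, On differential properties of a class of Niho-type power functions, arXiv:2305.05231.

\bibitem{YWF} Z. Yang, Y. Wang and K. Feng, New construction of power functions with low $c$-differential uniformity over finite fields, arXiv:2609.22763.

\end{thebibliography}

\end{document}
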